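\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sq}{\mathsf{q}}
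\newcommand{\fm}{\mathfrak{m}}
\newcommand{\uv}{\mathrm{uv}}
\newcommand{\dd}{\,\mathrm{d}}

\title{The intermediate phase of quantum Brownian motion with Ohmic friction in a weak honeycomb potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a quantum particle in the plane at zero temperature, subject to Ohmic friction $\alpha$ and to a weak periodic potential with hexagonal symmetry. For a potential of honeycomb type and $\alpha$ slightly larger than $1$, we prove that the mobility lies strictly between that of a localized and that of a free particle. It depends neither on the mass nor on the strength or shape of the potential, and it equals $1-\frac{3\pi^2}{2}\eps^2+O(|\eps|^{5/2})$ with $\eps=1-1/\alpha$. This establishes, at weak coupling, the intermediate phase predicted by Yi and Kane.

For the triangular lattice and $\alpha$ slightly smaller than $1$, we prove that the mobility jumps from $1$ to a universal value at a positive critical strength of the potential.
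\end{abstract}

\section{Introduction}

In \cite{YK}, Yi and Kane examined the motion of a quantum particle in a periodic potential on $\R^2$ which is coupled to an Ohmic heat bath at zero temperature. Once the bath is integrated out as in \cite{CL}, the path $\phi:\R\to\R^2$ of the particle in imaginary time has the formal action
\begin{equation}\label{eq:action}
\frac12\int_\R\frac{|\hat\phi(\omega)|^2}{\hat C(\omega)}\frac{\dd\omega}{2\pi}+v\int_\R U(\phi(x))\dd x\,,\qquad
\hat C(\omega):=\frac{2\pi}{\alpha\,(|\omega|+M\omega^2)}\,.
\end{equation}
Here $\alpha>0$ is the friction, $M>0$ is proportional to the mass, which we use as the short time cutoff, and $v\in\R$ is the strength of the potential. Throughout, we write
\[
\Delta:=1/\alpha\,,\qquad \eps:=1-\Delta\,.
\]
Let $g_1,g_2,g_3\in\R^2$ be unit vectors with $g_1+g_2+g_3=0$, let $S:=\{\pm g_1,\pm g_2,\pm g_3\}$ and let $\Lambda$ be the lattice generated by $S$. The lattice of periods is $\Lambda^*:=\{\theta:\,q\cdot\theta\in2\pi\Z\text{ for all }q\in\Lambda\}$, and $\TT:=\R^2/\Lambda^*$.

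\begin{assumption}\label{assu:U}
The function $U(\theta)=\sum_{q\in\Lambda}\hat U_qe^{iq\cdot\theta}$ is a real trigonometric polynomial which is invariant under the symmetry group of the hexagon $S$. It is normalized by $\hat U_0=0$ and $\hat U_g=1$ for $g\in S$.
\end{assumption}

The basic example is $U_0(\theta):=\sum_{g\in S}e^{ig\cdot\theta}$. The minima of $vU_0$ form a honeycomb lattice if $v>0$ and a triangular lattice if $v<0$.

We give a meaning to \eqref{eq:action} as follows. Under the free expectation $\E$, the point $\phi(0)$ is uniformly distributed in a unit cell of $\Lambda^*$. Independently of it, the two components of $\phi-\phi(0)$ are independent continuous centered Gaussian processes with $\E(\phi_1(x)-\phi_1(y))^2=2D(x-y)$, where
\begin{equation}\label{eq:D}
D(x):=\int_\R(1-\cos\omega x)\,\hat C(\omega)\frac{\dd\omega}{2\pi}=\Delta\int_0^\infty e^{-y}\log\Big(1+\frac{x^2}{M^2y^2}\Big)\dd y\,.
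\end{equation}
Let $\E_T$ be the expectation obtained by reweighting $\E$ with $\exp(-v\int_{-T}^TU(\phi)\dd x)$. The mobility at frequency $\omega>0$ is the normalized spectral density of the velocity,
\begin{equation}\label{eq:mu}
\mu(\omega):=\lim_{T\to\infty}\mu_T(\omega)\,,\qquad
\mu_T(\omega):=\frac{\alpha}{2\pi\omega}\,\frac1{2T}\,\E_T\Big|\int_{-T}^Te^{i\omega x}\dd\phi_1(x)\Big|^2\,,
\end{equation}
where the integral is defined by integration by parts. The limit of $\mu(\omega)$ as $\omega\to0$ is the linear response mobility of \cite[Eq.~(3)]{YK}. It equals $1$ for $v=0$, while the value $0$ describes a localized particle.

\begin{rem}\label{rem:scaling}
The substitution $\phi\mapsto\phi(s\,\cdot)$ changes $(M,v,\omega,T)$ into $(M/s,sv,s\omega,T/s)$ and leaves $\mu_T(\omega)$ unchanged. Hence, for given $\alpha$ and $U$, the mobility depends only on $Mv$ and $M\omega$.
\end{rem}

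For a particle on the line, the classical picture of Schmid \cite{Schmid} and of Fisher and Zwerger \cite{FZw} has two phases: the mobility is $1$ for $\alpha<1$ and $0$ for $\alpha>1$, whatever the strength of the potential. Yi and Kane predicted a third phase for the honeycomb lattice. For $1<\alpha<\frac94$ both the free and the localized state are perturbatively unstable, and the mobility should take a universal value in $(0,1)$. Near $\alpha=1$ they used the truncated flow equation
\begin{equation}\label{eq:ode}
\dot\lambda=\eps\lambda-2\lambda^2
\end{equation}
for the effective strength $\lambda$ of the potential, as a function of the logarithm of the time scale. At its zero $\lambda=\eps/2$ they found the mobility $1-\frac{3\pi^2}2\eps^2$. For $\eps<0$ the same zero should describe a transition of the triangular model which is driven by $v$. (The parameter $g$ of \cite{YK} is $3/(4\alpha)$, and the signs of $v$ and $\eps$ there are opposite to ours.)

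We prove that the intermediate phase exists, that its mobility is universal and that it has the predicted expansion. We also construct the critical point of the triangular model. There are two obstacles. First, the effective coupling does not vanish at long times, so that no finite order of perturbation theory in $v$ controls the limit $\omega\to0$. Second, for $v>0$ the cosines have the wrong sign for the correlation inequalities of \cite{Ginibre,FP}, and since $g_1+g_2+g_3=0$, no translation of $\phi$ repairs this. Instead, we construct an exact renormalization map on a Banach space, show that it has a non-trivial fixed point which attracts the model, and express the mobility by a convergent series in terms of this fixed point.

Fixed points with intermediate conductance go back to the work of Kane and Fisher \cite{KF} on a barrier in a Luttinger liquid with spin. At the special value $\alpha=\frac32$, Yi and Kane \cite{YK,Yi} related the honeycomb model to the three-channel Kondo problem. Affleck, Oshikawa and Saleur \cite{AOS} identified the corresponding conformal boundary state and pointed out that no solution is known for general friction. The unstable fixed point also occurs for two resistively shunted Josephson junctions, where it has been studied numerically \cite{WRT}. These works rely on formal expansions, conformal field theory or simulation. We are not aware of an earlier proof that the path measure has an intermediate phase.

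The closest mathematical results concern scalar paths. Lacoin, Rhodes and Vargas \cite{LRV} removed the short time cutoff on a bounded time interval. For the related discrete Gaussian chain with inverse square interaction, Fr\"ohlich and Zegarli\'nski \cite{FZ} proved localization at low temperature, and Garban \cite{Garban} proved that at high temperature the scaling limit is the free one. These two results correspond to the mobilities $0$ and $1$.

Our method belongs to the renormalization scheme of Brydges and Yau \cite{BY}. From its application to the sine-Gordon model by Dimock and Hurd \cite{DH} and Falco \cite{Falco} we take the decomposition into charges and the complex translation which makes charged terms small. Finite range decompositions were used to construct non-Gaussian fixed points of other models by Mitter and Scoppola \cite{MS} and by Brydges, Mitter and Scoppola \cite{BMS}, and the use of holomorphic functions of the field goes back to Gaw\c{e}dzki and Kupiainen \cite{GK}. Since time is one-dimensional, the scheme simplifies enough for us to prove all estimates directly.

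The paper is organized as follows. Section \ref{sec:main} contains the statements. In Section \ref{sec:prelim} we construct the renormalization map; the central estimate is Lemma \ref{lem:linear}. In Section \ref{sec:proofs} we study its orbits, relate them to the mobility and prove the theorems. Two standard arguments are given in the appendix.

\section{Main results}\label{sec:main}

\subsection{The honeycomb lattice}

\begin{thm}\label{thm:honeycomb}
There exist $\eps_0>0$ and numbers $\mu_*(\eps)\in(0,1)$, $0<\eps\le\eps_0$, with
\begin{equation}\label{eq:mustar}
\mu_*(\eps)=1-\frac{3\pi^2}{2}\eps^2+O(|\eps|^{5/2})\,,
\end{equation}
such that the following holds. For every $U$ as in Assumption \ref{assu:U} there exists $w_0>0$ such that for $|\eps|\le\eps_0$ and $0<Mv\le w_0$ the limit \eqref{eq:mu} exists for all $\omega>0$, and as $\omega\to0$:
\begin{enumerate}
\item If $\eps>0$, then $\mu(\omega)=\mu_*(\eps)+O(\omega^{\eps/2})$.
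\item If $\eps\le0$, then $\mu(\omega)\to1$. If $\eps=0$, then more precisely
\[
1-\mu(\omega)\sim\frac{3\pi^2}{2\,(\log\omega)^2}\,.
\]
\end{enumerate}
\end{thm}

Note that $\mu_*(\eps)$ does not depend on $M$, $v$ or $U$, and that $w_0$ does not depend on $\eps$. Thus, for a fixed weak potential, the mobility leaves the value $1$ continuously as the friction passes through $\alpha=1$.

\subsection{The triangular lattice}

\begin{thm}\label{thm:triangular}
Let $U=U_0$. There exist $\eps_0,C>0$ such that for every $\eps\in[-\eps_0,0)$ there are $w_c\in[|\eps|/C,C|\eps|]$ and $\mu_*(\eps)\in(0,1)$, the latter satisfying \eqref{eq:mustar}, with the following properties.
\begin{enumerate}
\item If $-w_c\le Mv<0$, the limit \eqref{eq:mu} exists for all $\omega>0$. As $\omega\to0$, we have $\mu(\omega)\to1$ if $Mv>-w_c$, and $\mu(\omega)\to\mu_*(\eps)$ if $Mv=-w_c$.
\item For every $Mv<-w_c$ we have $\limsup_{\omega\to0}\limsup_{T\to\infty}\mu_T(\omega)\le\mu_*(\eps)$.
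\end{enumerate}
\end{thm}

\begin{rem}
Yi and Kane expect the intermediate phase for all $1<\alpha<\frac94$ and all $v>0$, and they expect the mobility to vanish in Part 2 of Theorem \ref{thm:triangular}. We do not prove these strong coupling statements.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

Let $L\ge100$ be an integer, let $\ell:=\log L$ and assume $|\eps|\ell\le1$. Until $L$ is fixed in Section \ref{sub:coupling}, constants $c,C$ and implied constants do not depend on $L$, $\eps$ or the mass, while $C_L$ may depend on $L$. For a path $\phi$ we write $\phi_L:=\phi(\cdot/L)$.

\subsection{Decomposition of the free measure}

Fix a radial function $W\in C_c^\infty(\R^2)$ with support in the unit disc, $W(0)=1$ and $\hat W\ge0$. For $m\ge0$ set
\begin{gather*}
w_m(x):=\int_0^\infty e^{-y}\,W(x,my)\dd y\,,\qquad
D_m(x):=2\Delta\int_1^\infty\big(w_{m/t}(0)-w_{m/t}(x/t)\big)\frac{\dd t}t\,,\\
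\Gamma^{\uv}(x):=2\Delta\int_0^1w_{M/t}(x/t)\frac{\dd t}t\,,\qquad
\Gamma_m(x):=2\Delta\int_1^Lw_{m/t}(x/t)\frac{\dd t}t\,.
\end{gather*}
Then $\Gamma^\uv(x)=0$ for $|x|\ge1$ and $\Gamma_m(x)=0$ for $|x|\ge L$. We denote by $\zeta^\uv$, $\zeta_m$ and $\xi_m$ centered stationary Gaussian processes in $\R^2$ with independent components of covariance $\Gamma^\uv$, $\Gamma_m$ and $\Gamma_0-\Gamma_m$. The process $\phi^{(m)}$ is defined like the free path, with $D_m$ in place of $D$.

\begin{lem}\label{lem:decomp}
Let $0\le m\le1$ and $0<M\le1$. The above processes exist, $\zeta^\uv$ is continuous and the others are smooth. Moreover, the following holds.
\begin{enumerate}
\item In law, with independent summands, $\zeta_0=\zeta_m+\xi_m$ and, modulo constants in $\Lambda^*$,
\[
\phi=\zeta^\uv+\phi^{(M)}\,,\qquad\phi^{(m)}=\zeta_m+\phi^{(m/L)}_L\,.
\]
\item We have $\Gamma_0(0)=2\Delta\ell$, $\;\|\Gamma_m'\|_\infty\le C$, $\;\|\Gamma_0-\Gamma_m\|_{C^2}+\|D_0-D_m\|_\infty\le Cm^2$ and $\Gamma^\uv(0)=2\Delta\log(1/M)+O(1)$. With a constant $\gamma$ that depends only on $W$,
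\begin{equation}\label{eq:D0}
D_0(x)=2\Delta(\log|x|+\gamma)\qquad\text{for }|x|\ge1\,.
\end{equation}
\item There exists $\kappa\in(0,1]$, depending only on $W$, such that for $\psi\in\{\zeta_m,\xi_m,\phi^{(m)}\}$ and every finite union $X$ of bounded intervals
\begin{equation}\label{eq:gauss}
\E\exp\Big(4\kappa\int_X|\psi'|^2\Big)\le e^{|X|}\,.
\end{equation}
\end{enumerate}
\end{lem}

The proof is given in the appendix.

\subsection{Spaces of polymer activities}

A \emph{polymer} is a closed interval $X$ with integer endpoints and length $1\le|X|<\infty$. It is a \emph{block} if $|X|=1$ and it is \emph{small} if $|X|\le2$. Disjoint polymers have distance at least $1$. Fix $\rho$, independent of $L$, $\eps$ and $m$, with $\rho\ge2+2\|\Gamma_m'\|_\infty$. For $i=0,1,2$ put
\[
\kappa_i:=2^{-i}\kappa\,,\qquad A_i:=e^iL^2\,,\qquad\cO_i(X):=\big\{\phi\in H^1(X;\CC^2):\ \sup\nolimits_X|\operatorname{Im}\phi|<2^i\rho\big\}\,.
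\]

\begin{defn}
The Banach space $\cA_i$ of \emph{activities} consists of the families of holomorphic functions $K(X,\cdot):\cO_i(X)\to\CC$, indexed by polymers, such that $K(X,\phi+\theta)=K(X,\phi)$ for $\theta\in\Lambda^*$ and
\[
\|K\|_i:=\sup_X\sup_{\phi\in\cO_i(X)}A_i^{|X|}\exp\Big(-\kappa_i\int_X|\phi'|^2\Big)|K(X,\phi)|<\infty\,.
\]
The closed subspace $\cB_i$ consists of the activities which are invariant under integer translations of time and under the symmetries of $S$, acting on the values of $\phi$. An activity is \emph{real} if it is real on real paths.
\end{defn}

We have $\|K\|_0\le\|K\|_1\le\|K\|_2$, and activities in $\cB_i$ are even in $\phi$. We will use that a locally bounded map into $\cA_i$ is holomorphic as soon as all its evaluations at pairs $(X,\phi)$ are. The purpose of having three norms is to allow for translations $\tau_hK(X,\phi):=K(X,\phi+h)$. Indeed, for $i=0,1$ the definitions give
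\begin{equation}\label{eq:shift}
\|\tau_hK\|_i\le\|K\|_{i+1}\qquad\text{if }\ \|h\|_{W^{1,\infty}}:=\max\{\|h\|_\infty,\|h'\|_\infty\}\le1\,,
\end{equation}
also for complex $h$. If $K$ vanishes on all but finitely many polymers, we set
\[
Z(K,\phi):=\sum_{\cX}\prod_{X\in\cX}K(X,\phi)\,,\qquad\cZ_m(K):=\E Z(K,\phi^{(m)})\,,
\]
where $\cX$ runs over all finite sets of pairwise disjoint polymers, including the empty set. Finally, for $P>0$ we call $\tilde K$ a \emph{$P$-truncation} of $K$ if $\tilde K(X)=K(X)$ for $X\subset[-P,P]$, and $\tilde K(X)=0$ unless $X\subset[-\lceil P\rceil,\lceil P\rceil]$.

\subsection{The renormalization map}

The component of $K$ with charge $q\in\Lambda$ is $\hat K_q(X,\phi):=\int_\TT e^{-iq\cdot\theta}K(X,\phi+\theta)\dd\theta$, where $\dd\theta$ is normalized. It satisfies
\begin{equation}\label{eq:charge}
\hat K_q(X,\phi+\theta)=e^{iq\cdot\theta}\hat K_q(X,\phi)\,.
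\end{equation}
Since $\cO_i(X)$ is convex, this remains true for complex $\theta$ as long as both paths lie in $\cO_i(X)$. We put $e_Y=e^m_Y(K):=\E\hat K_0(Y,\zeta_m)$ if $Y$ is small, and $e_Y:=0$ otherwise. Let $\bar X$ be the smallest polymer which contains $X/L$. We define
\begin{equation}\label{eq:T}
\cT_mK(V,\phi):=\sum_{(\cX,\cY)}\ \prod_{Y\in\cY}(-e_Y)\ \E\prod_{X\in\cX}K(X,\phi_L+\zeta_m)\,.
\end{equation}
The sum is over all sets $\cX$ of pairwise disjoint polymers and all sets $\cY$ of small polymers with $\bigcup_{X\in\cX}\bar X\cup\bigcup_{Y\in\cY}\bar Y=V$. It is finite and involves only polymers in $LV$. In particular, $\cT_m$ maps a $P$-truncation of $K$ to a $P/L$-truncation of $\cT_mK$. It also preserves the symmetries which define $\cB_i$, and it maps real activities to real ones.

For finitely supported $K$ we have
\begin{equation}\label{eq:step}
\prod_Y(1-e_Y)\ \E Z(K,\phi_L+\zeta_m)=Z(\cT_mK,\phi)\,.
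\end{equation}
To see this, expand the left hand side into a sum over pairs $(\cX,\cY)$ and split $\bigcup\bar X\cup\bigcup\bar Y$ into its connected components $V$. The sets $LV$ have mutual distance at least $L$, so the expectation factorizes over them. By Lemma \ref{lem:decomp}, it follows that
\begin{equation}\label{eq:stepZ}
\prod_Y(1-e_Y)\ \cZ_m(K)=\cZ_{m/L}(\cT_mK)\,.
\end{equation}

\begin{lem}\label{lem:analytic}
There exists $c>0$ such that, for $i=0,1,2$, the map $\cT_m$ is holomorphic from the ball $\{\|K\|_i<c/L\}$ to the unit ball of $\cA_i$. It vanishes at $0$, where its derivative is
\begin{equation}\label{eq:L}
\cL_mK(V,\phi)=\sum_{X:\,\bar X=V}\big(\E K(X,\phi_L+\zeta_m)-e_X\big)\,.
\end{equation}
The polymers with $|X|\ge3$ contribute to \eqref{eq:L} an operator of norm at most $C/L$. For $i=0,1$ and $\|K\|_{i+1}<c/L$ we have
\begin{equation}\label{eq:mass}
\|\cT_mK-\cT_0K\|_i+|e^m_Y(K)-e^0_Y(K)|\le C_L\,m\,\|K\|_{i+1}\,.
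\end{equation}
\end{lem}

\begin{proof}
Write $A=A_i$. Since $\int_{LV}|\phi_L'|^2=L^{-1}\int_V|\phi'|^2$, the bound \eqref{eq:gauss} gives
\begin{equation}\label{eq:prod}
\Big|\E\prod_{X\in\cX}K(X,\phi_L+\zeta_m)\Big|\le e^{\kappa_i\int_V|\phi'|^2}\prod_{X\in\cX}\|K\|_i\Big(\frac eA\Big)^{|X|},\qquad|e_Y|\le\|K\|_i\Big(\frac eA\Big)^{|Y|}.
\end{equation}
Let $p(X):=(eA)^{|\bar X|}(e/A)^{|X|}$. We always have $|\bar X|\le|X|$, and $|\bar X|\le\frac23|X|$ if $|X|\ge3$. Hence $p(X)\le e^4$ for small $X$, and $p(X)\le(e^2A^{-1/3})^{|X|}$ otherwise. As $A\ge e^9$, this yields
\[
\sum_{X\subset LV}p(X)\le CL|V|\,,\qquad\sum_{X\subset LV,\ |X|\ge3}p(X)\le CL|V|/A\,.
\]
Each term of \eqref{eq:T} has $|V|\le\sum|\bar X|+\sum|\bar Y|$. Therefore
\begin{equation}\label{eq:sum}
A^{|V|}e^{-\kappa_i\int_V|\phi'|^2}|\cT_mK(V,\phi)|\le e^{-|V|}\prod_{X\subset LV}\big(1+p(X)\|K\|_i\big)^2\le e^{-|V|/2}
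\end{equation}
if $\|K\|_i<c/L$. Since \eqref{eq:T} is a polynomial in $K$ with linear part \eqref{eq:L}, all claims except \eqref{eq:mass} follow.

For \eqref{eq:mass}, write $\zeta_0=\zeta_m+\xi_m$ and $[\xi]:=\sup_{LV}|\xi_m|+\|\xi_m'\|_{L^2(LV)}$. By Lemma \ref{lem:decomp} and Sobolev's inequality, $\E[\xi]^2\le Cm^2L|V|$. We apply Cauchy's estimate to $t\mapsto\prod_{X\in\cX}K(X,\phi_L+\zeta_m+t\xi_m)$ on discs of radius $1/[\xi]$ around the points of $[0,1]$. The values at $t=0$ and $t=1$ then differ by at most
\[
[\xi]\,\exp\Big(2\kappa_i+2\kappa_i\int_{\bigcup\cX}\big(|\phi_L'|^2+|\zeta_m'|^2+|\xi_m'|^2\big)\Big)\prod_{X\in\cX}\|K\|_{i+1}A^{-|X|}\,.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:gauss}, the expectation of this is bounded as in \eqref{eq:prod}, with $\|K\|_{i+1}$ in place of $\|K\|_i$ and an extra factor $CmL|V|$. The same argument applies to $e^m_Y-e_Y^0$, with an extra factor $Cm$, and $\cY$ has at most $2L|V|$ elements. Repeating \eqref{eq:sum}, we find $\|\cT_mK-\cT_0K\|_i\le CmL$. The Schwarz lemma gives \eqref{eq:mass}.
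\end{proof}

The only direction in $\cB_i$ which is not strongly contracted is given by
\[
\su(X,\phi):=-e^{\Delta\gamma}\int_XU_0(\phi(x))\dd x\quad\text{if }|X|=1\,,\qquad\su(X,\phi):=0\quad\text{otherwise.}
\]
We have $\|\su\|_i\le CA_i$ and $\cL_m\su=Le^{-\Gamma_m(0)/2}\su$. In particular, $\cL_0\su=L^\eps\su$.

\begin{lem}\label{lem:linear}
There exists $C_0\ge1$ such that for all large $L$, for $0\le m\le1$ and for $i=0,1,2$ the following holds.
\begin{enumerate}
\item For $K\in\cA_i$ we have $\|\cL_mK\|_i\le C_0\|K\|_i$.
\item If $K(X)=0$ unless $X$ contains one of two given points, then $\|\cL_mK\|_i\le C_0L^{-1/2}\|K\|_i$.
\item For $K\in\cB_i$ there exists $\beta\in\CC$ with $\|\cL_mK-\beta\su\|_i\le C_0L^{-1}\|K\|_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\|K\|_i=1$ and write $A=A_i$, $\Gamma=\Gamma_m$, $\zeta=\zeta_m$. By Lemma \ref{lem:analytic} we only have to consider small polymers. Let $X$ be small with left endpoint $x_0$, and put $F_q(\psi):=\E\hat K_q(X,\psi+\zeta)$.

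\textbf{Step 1:} Let $\psi(x_0)=0$ and $\|\psi'\|_{L^2(X)}\le1$. Then $|F_0(\psi)|\le CA^{-|X|}$. For $q\neq0$, let $n:=q/|q|$ and translate $\zeta$ by $sn\Gamma(\cdot-x_0)$ with $s\in\R$. The Cameron--Martin formula and \eqref{eq:charge} give
\[
F_q(\psi)=e^{is|q|\Gamma(0)-s^2\Gamma(0)/2}\ \E\Big[e^{-sn\cdot\zeta(x_0)}\hat K_q\big(X,\psi+\zeta+sn(\Gamma(\cdot-x_0)-\Gamma(0))\big)\Big]\,.
\]
By the choice of $\rho$, the right hand side is holomorphic in $s$ near the strip $|\operatorname{Im}s|\le1$. Evaluating it at $s=\sqrt{-1}$, we obtain
\begin{equation}\label{eq:Fq}
|F_q(\psi)|\le CA^{-|X|}e^{-(|q|-\frac12)\Gamma(0)}\le CA^{-|X|}(C/L)^{2|q|-1}\,.
\end{equation}

\textbf{Step 2:} Now let $\psi\in\cO_i(X)$ be arbitrary and $a:=\|\psi'\|_{L^2(X)}$. Let $\nu=2$ if $K$ is even and $\nu=1$ in general. We claim that
\begin{equation}\label{eq:local}
\Big|\E K(X,\psi+\zeta)-e_X-\sum_{g\in S}F_g(0)e^{ig\cdot\psi(x_0)}\Big|\le CA^{-|X|}e^{2\kappa_ia^2}\big(a^\nu+L^{-2}\big)\,.
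\end{equation}
If $a>\frac12$, each term on the left is bounded by $CA^{-|X|}e^{2\kappa_ia^2}$, which suffices. If $a\le\frac12$, put $\tilde\psi:=\psi-\psi(x_0)$ and use the Fourier series
\[
\E K(X,\psi+\zeta)=\sum_{q\in\Lambda}e^{iq\cdot\psi(x_0)}F_q(\tilde\psi)\,,\qquad|e^{iq\cdot\psi(x_0)}|\le e^{4\rho|q|}\,.
\]
Every $q\notin S\cup\{0\}$ has $|q|\ge\sqrt3$. By \eqref{eq:Fq}, these terms sum to at most $CA^{-|X|}L^{-2}$ for large $L$. For the remaining ones we apply the Schwarz lemma to $s\mapsto F_q(s\tilde\psi)-F_q(0)$ on the disc $|s|\le1/a$. As $F_0(0)=e_X$, and as $F_0$ is even whenever $K$ is, this gives
\[
|F_0(\tilde\psi)-e_X|\le CA^{-|X|}a^\nu\,,\qquad|F_g(\tilde\psi)-F_g(0)|\le CA^{-|X|}a/L\,.
\]
Since $a/L\le a^2+L^{-2}$, the claim follows.

\textbf{Step 3:} Fix $V$ and $\phi\in\cO_i(V)$, and put $\bar a:=\|\phi'\|_{L^2(V)}$. We sum \eqref{eq:local} with $\psi=\phi_L$ over the small $X$ with $\bar X=V$. There are at most $2L$ of them, and they satisfy $|X|\ge|V|$. The corresponding numbers $a=a_X$ obey $\sum a_X^2\le3\bar a^2/L$, and hence $\sum a_X\le C\bar a$. Furthermore, $a_X^2\le\bar a^2/L$, so that
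\[
(1+\bar a^2)\,e^{2\kappa_ia_X^2}\le Ce^{\kappa_i\bar a^2}\,.
\]
Together with $|F_g(0)|\le CA^{-|X|}/L$, this proves Part 1. In Part 2 at most ten small polymers occur, and each contributes at most $CL^{-1/2}$ to the norm.

In Part 3 we have $\nu=2$, so the errors in \eqref{eq:local} contribute at most $C/L$. By symmetry, $F_g(0)=f_{|X|}$ depends only on $|X|$. If $|V|=2$, there is only one small $X$ with $\bar X=V$, and its main term contributes at most $C/L$. If $|V|=1$, the main terms are Riemann sums. The variation of $U_0(\phi)$ on $V$ is at most $C\bar a$, and hence they add up to
\[
L(f_1+f_2)\int_VU_0(\phi)\dd x+O\big(A^{-1}L^{-1}(1+\bar a)\big)\,.\qedhere
\]
\end{proof}

\subsection{The running coupling}\label{sub:coupling}

We now recover \eqref{eq:ode} as the beginning of the Taylor series of $\cT_0$.

\begin{lem}\label{lem:coupling}
For all large $L$ there exists a bounded linear functional $\lambda(\cdot)$ on $\cB_0$, real on real activities, with $\lambda(\su)=1$ and $\lambda(\cL_0K)=L^\eps\lambda(K)$. The projection $QK:=K-\lambda(K)\su$ satisfies
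\begin{equation}\label{eq:contract}
\|Q\cL_mK\|_i\le\tfrac14\|QK\|_i\qquad\text{for }K\in\cB_i\,,\ i=0,1,2\,.
\end{equation}
If $\sq$ denotes the coefficient of $z^2$ in $\cT_0(z\su)$, then $|\lambda(\sq)+2\ell|\le C_L|\eps|$.
\end{lem}

\begin{proof}
Put $\lambda^0(K):=-e^{-\Delta\gamma}\sum_{n\ge1}\hat K_{g_1}([0,n],0)$ and $Q^0K:=K-\lambda^0(K)\su$. Then $\lambda^0(\su)=1$ and $|\lambda^0(K)|\le C\|K\|_i/A_i$. Hence $Q^0$ has norm at most $C$, and by Lemma \ref{lem:linear} the norm of $Q^0\cL_0$ on $\cB_i$ is at most $C/L$. Since $\su$ is an eigenvector, we have $(\cL_0-L^\eps)\cL_0^n=(\cL_0-L^\eps)(Q^0\cL_0)^n$. It follows that
\[
\lambda(K):=\lim_{n\to\infty}L^{-n\eps}\lambda^0(\cL_0^nK)
\]
exists and satisfies $|\lambda(K)|\le C\|K\|_i/A_i$. Thus $Q\cL_m$ also has norm at most $C/L$, and \eqref{eq:contract} follows from $Q\cL_m\su=0$.

As $e_Y(\su)=0$, the activity $\sq$ consists of the terms of \eqref{eq:T} with $\cY=\emptyset$ and $\cX=\{B,B'\}$, where $B,B'$ are disjoint blocks with $\bar B\cap\bar B'\neq\emptyset$. The proportion of points $x$ for which the blocks containing $x$ and $x+r$ intersect is
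\[
\chi(r):=\min\{1,(2-|r|)_+\}\,.
\]
Hence the proportion for which they form a pair as above is $\chi(r/L)-\chi(r)$. Applying $\cL_0^{n-1}$ to $\sq$ replaces $\zeta_0$ by a process $\eta$ with covariance $G_n:=\sum_{j<n}\Gamma_0(\cdot/L^j)$, and subtracts constants, which $\lambda^0$ does not see. The functional $\lambda^0$ then sums over all pairs modulo $L^n\Z$. There are two ordered pairs $g,g'\in S$ with $g+g'=g_1$, which compensates the factor $\frac12$ for unordered pairs of blocks. Since $g\cdot g'=-\frac12$,
\[
\E e^{ig\cdot\eta(x)+ig'\cdot\eta(x+r)}=L^{-n\Delta}e^{-(G_n(0)-G_n(r))/2}\,.
\]
Altogether,
\[
\lambda^0(\cL_0^{n-1}\sq)=-e^{\Delta\gamma}L^{n\eps}\int_\R\big(\chi(r/L)-\chi(r)\big)e^{-(G_n(0)-G_n(r))/2}\dd r\,.
\]
The integrand is supported in $1\le|r|\le2L$, and $G_n(0)-G_n\to D_0$. By \eqref{eq:D0},
\[
\lambda(\sq)=-L^\eps\int_\R\big(\chi(r/L)-\chi(r)\big)|r|^{\eps-1}\dd r\,.
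\]
For $\eps=0$ this equals $-2\ell$ by Frullani's formula, and the last claim follows.
\end{proof}

We put $N:=2C_0$ and fix $L\ge2N^5$ so large that the above lemmas hold and $C_0L^{-1/2}\le\frac14$. From now on, all constants may depend on $L$. We also fix $0<\delta<\min\{1,c/L\}$ so small that $\cT_m-\cL_m$ has Lipschitz constant at most $\frac14$ on the balls $\{\|K\|_i\le\delta\}$, $i=0,1,2$. On these balls, $\cT_m$ has Lipschitz constant at most $N$, and $|e_Y|\le\frac12$.

\section{Proof of Theorems \ref{thm:honeycomb} and \ref{thm:triangular}}\label{sec:proofs}

\subsection{Auxiliary lemmas on the flow}

For $0<M\le1$ and $T\in(0,\infty]$ we define, with $B$ running over blocks,
\[
K_0^T(X,\phi):=\E\prod_{B\subset X}\Big(\exp\Big(-v\int_{B\cap[-T,T]}U(\phi+\zeta^\uv)\dd x\Big)-1\Big)\,.
\]
Since $\zeta^\uv$ has range $1$, Lemma \ref{lem:decomp} shows that for $T<\infty$ and real $h\in W^{1,\infty}$
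\begin{equation}\label{eq:start}
\E\exp\Big(-v\int_{-T}^TU(\phi+h)\dd x\Big)=\cZ_M(\tau_hK_0^T)\,.
\end{equation}
Let $m_j:=ML^{-j}$ and $K^T_{j+1}:=\cT_{m_j}K_j^T$. The activities $K_j:=K_j^\infty$ are real and invariant, and $K_j^T$ is a $TL^{-j}$-truncation of $K_j$. We write
\[
\lambda_j:=\lambda(K_j)\,,\qquad R_j:=QK_j\,,\qquad d_j:=\lambda_j-\eps/2\,.
\]

\begin{lem}\label{lem:flow}
There exist $\bar\lambda,C_1>0$ and $0<\eps_0\le\bar\lambda/2$, and for every $U$ there exist $M_0\in(0,1]$ and $v_0>0$, with the following property. Let
\begin{equation}\label{eq:range}
|\eps|\le\eps_0\,,\qquad M_0/L\le M\le M_0\,,\qquad0<|v|\le v_0\,.
\end{equation}
Then $|\lambda_0|\le\bar\lambda/2$, and $\lambda_0/v$ lies between two positive constants that depend only on $U$. As long as $|\lambda_0|,\dots,|\lambda_j|\le\bar\lambda$, we have $\frac34\le\lambda_{j+1}/\lambda_j\le\frac43$ and
\begin{gather}
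\|R_j\|_2\le C_1\big(2^{-j}|\lambda_j|+\lambda_j^2\big)\,,\qquad\sup_{T\le\infty}\|K_j^T\|_2\le\delta/2\,,\label{eq:R}\\
\log\frac{\lambda_{j+1}}{\lambda_j}=-2\ell d_j+O(\eps^2+\lambda_j^2)+s_j\,,\qquad|s_j|\le\frac{2^{-j}}{20}\,.\label{eq:scalar}
\end{gather}
The implied constant does not depend on $U$.
\end{lem}

\begin{proof}
Let $\sigma:=e^{-\Gamma^\uv(0)/2-\Delta\gamma}$, which is comparable to $M^\Delta$. Since $U$ is bounded on complex strips, $\|K_0^T\|_2\le C_U|v|$ for small $v$. To first order in $v$, the expectation multiplies $\hat U_q$ by $e^{-|q|^2\Gamma^\uv(0)/2}$, and therefore
\[
\|K_0-\sigma v\su\|_2\le C_U\big(\sigma^3|v|+v^2\big)\,.
\]
Given a small $\eta>0$, we choose first $M_0\le\eta$ and then $v_0$ such that the right hand side is at most $\eta\sigma|v|$. Then $\lambda_0=\sigma v(1+O(\eta))$. For large $C_1$, the bound
\begin{equation}\label{eq:ind}
\|R_j\|_2\le C_1\big(\eta2^{-j}|\lambda_j|+\lambda_j^2\big)
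\end{equation}
holds at $j=0$. Assume that it holds at $j$ and that $C_1(\eta+\bar\lambda)\le1$. Then $\|K_j\|_2\le C|\lambda_j|$, and Lemmas \ref{lem:analytic} and \ref{lem:coupling} give
\begin{align*}
\lambda_{j+1}&=L^\eps\lambda_j+\lambda(\sq)\lambda_j^2+O\big(|\lambda_j|^3+|\lambda_j|\,\|R_j\|_2+m_j|\lambda_j|\big)\,,\\
\|R_{j+1}\|_2&\le\tfrac14\|R_j\|_2+C\lambda_j^2\,,
\end{align*}
with constants that do not depend on $C_1$. Fix $C_1\ge4C$, and then take $\eta$, $\bar\lambda$ and $\eps_0$ small. Since $m_j\le\eta2^{-j}$, the first line yields \eqref{eq:scalar} and the bounds on $\lambda_{j+1}/\lambda_j$. The second line then yields \eqref{eq:ind} at $j+1$.

Finally, $K_j^T$ is the sum of the restriction of $K_j$ to the polymers in $[-TL^{-j},TL^{-j}]$ and of an activity supported on polymers which contain one of the points $\pm TL^{-j}$. Parts 1 and 2 of Lemma \ref{lem:linear} and the choice of $\delta$ imply
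\[
\|K_{j+1}^T\|_2\le C_0\|K_j\|_2+\tfrac12\|K_j^T\|_2\,.
\]
The second bound in \eqref{eq:R} follows by induction if $\bar\lambda$ and $v_0$ are small.
\end{proof}

From now on we assume \eqref{eq:range}, and we decrease $\bar\lambda$ and $\eps_0$ (and accordingly $v_0$) when necessary. We record two consequences of \eqref{eq:scalar}. Note that $\sum|s_j|\le\frac1{10}$ and $\lambda_j^2\le2d_j^2+\eps^2$. Hence there is a constant $C_2$, for which we may assume $C_2\eps_0\le\frac1{10}$, such that
\begin{equation}\label{eq:drift}
|d_j|\ge C_2\eps^2\quad\Longrightarrow\quad\log\frac{\lambda_{j+1}}{\lambda_j}=-\vartheta_jd_j+s_j\quad\text{with }\vartheta_j\in[\ell,3\ell]\,.
\end{equation}
If $\eps\neq0$ and $j$ is so large that $2^{-j}\le\eps^2$, then $s_j$ can be absorbed into the error $O(\eps^2)$. For such $j$ we obtain
\begin{equation}\label{eq:late}
\begin{aligned}
d_{j+1}&=(1-\vartheta_j'\lambda_j)\,d_j\quad\text{with }\vartheta_j'\in[\ell/2,4\ell]&&\text{if }|d_j|\ge C_2\eps^2\,,\\
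d_{j+1}&=d_j+O(|\eps|^3)&&\text{if }|d_j|<C_2\eps^2\,.
\end{aligned}
\end{equation}
We call the flow \emph{bounded} if $|\lambda_j|\le\bar\lambda$ for all $j$. We call it \emph{trapped} if in addition $\eps\neq0$ and $|d_j|\le2C_2\eps^2$ for all large $j$.

\begin{lem}\label{lem:fixed}
For $\eps\neq0$, the map $\cT_0$ has at most one fixed point $K_*$ in
\[
\cV:=\big\{K\in\cB_1\text{ real}:\ |\lambda(K)-\eps/2|\le2C_2\eps^2\,,\ \|QK\|_1\le C_1\eps^2\big\}\,.
\]
If the flow is trapped, then $K_*$ exists and $\|K_j-K_*\|_1\le C'L^{-j|\eps|/2}$, with $C'$ independent of $j$.
\end{lem}

\begin{proof}
The set $\cV$ is closed and convex, and its elements have the form $\frac\eps2\su+O(\eps^2)$. By Lemmas \ref{lem:analytic} and \ref{lem:coupling}, the derivative $\cT_0'$ of $\cT_0$ at a point of $\cV$ satisfies, for all $J\in\cB_1$,
\begin{align*}
\lambda(\cT_0'J)&=(1-\ell\eps)\lambda(J)+O\big(\eps^2|\lambda(J)|+|\eps|\,\|QJ\|_1\big)\,,\\
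\|Q\cT_0'J\|_1&\le\tfrac13\|QJ\|_1+C|\eps|\,|\lambda(J)|\,.
\end{align*}
Consider two sequences in $\cV$ which are orbits of $\cT_0$ up to errors of norm $O(2^{-j})$, and let $J_j$ be their difference. Put $a_j:=|\lambda(J_j)|$ and $b_j:=|\eps|^{-1/2}\|QJ_j\|_1$. Then
\begin{align*}
|a_{j+1}-(1-\ell\eps)a_j|&\le C|\eps|^{3/2}\max\{a_j,b_j\}+C'2^{-j}\,,\\
b_{j+1}&\le\tfrac12\max\{a_j,b_j\}+C'2^{-j}\,.
\end{align*}
We use the first inequality to bound $a_{j+1}$ if $\eps>0$, and to bound $a_j$ if $\eps<0$. In both cases, the finite numbers $n_j:=\sup_{k\ge j}\max\{a_k,b_k\}$ satisfy
\[
n_{j+1}\le(1-\ell|\eps|/2)\,n_j+C'2^{-j}\,,
\]
and hence $n_j=O(L^{-j|\eps|/2})$. For two constant sequences this gives uniqueness. If the flow is trapped, then $K_j\in\cV$ for large $j$ by \eqref{eq:R}. By \eqref{eq:mass}, the estimate applies to the sequences $(K_j)$ and $(K_{j+1})$. Thus $K_j$ converges at the stated rate, and its limit is a fixed point of $\cT_0$.
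\end{proof}

Neither $\cT_0$ nor $\cV$ involves $M$, $v$ or $U$. Hence $K_*$ depends only on $\eps$.

\subsection{Auxiliary lemmas on the mobility}

Fix $m\in[0,1]$ and write $\cT^n:=\cT_{m/L^{n-1}}\circ\dots\circ\cT_m$. We call $K\in\cA_1$ \emph{$n$-admissible} if $\|\cT^jK\|_1\le\delta/2$ for $0\le j\le n$, and \emph{admissible} if this holds for all $n$. Let $K$ be $n$-admissible and $\|h\|_{W^{1,\infty}}\le1$. By \eqref{eq:shift} and the Schwarz lemma, $\|\tau_{th}K-K\|_0\le\delta|t|$ for complex $|t|\le1$. The Lipschitz bound on $\cT_m$ then gives
\begin{equation}\label{eq:disc}
\|\cT^j\tau_{th}K\|_0\le\delta\qquad\text{for }j\le n\text{ and }|t|\le\tfrac12N^{-n}\,.
\end{equation}
For small $Y$ we may therefore define
\[
H_{n,Y}(K,h):=\partial_t^2\big|_{t=0}\log\Big(1-e_Y^{m/L^n}\big(\cT^n\tau_{th}K\big)\Big)\,.
\]
This is the second differential of a holomorphic function of $h$, hence a quadratic form in $h$. It depends only on the restrictions of $h$ and $K$ to $L^nY$. By Cauchy's estimate,
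\begin{equation}\label{eq:Hbound}
|H_{n,Y}(K,h)|\le CN^{2n}\|h\|^2_{W^{1,\infty}(L^nY)}\,.
\end{equation}
Let $h_{k,1}(x):=(\sin kx,0)$ and $h_{k,2}(x):=(-\cos kx,0)$. For admissible $K\in\cB_1$ we set
\begin{equation}\label{eq:H}
\cH_m(K,k):=\sum_{n\ge0}L^{-n}\sum_{Y\in\{[0,1],[0,2]\}}\ \sum_{a=1,2}H_{n,Y}(K,h_{k,a})\,.
\end{equation}
The series converges because $L\ge2N^5$.

\begin{lem}\label{lem:volume}
Let $K\in\cB_1$ be admissible, and for $P\ge1$ let $K^P$ be an admissible $P$-truncation of $K$. Let $h_1^P,h_2^P$ be bounded in $W^{1,\infty}(\R)$ uniformly in $P$. Assume that the norm of $h_a^P-h_{k,a}$ in $W^{1,\infty}(I_P)$ tends to $0$ as $P\to\infty$, where $I_P:=[-P+\sqrt P,P-\sqrt P]$. Then
\begin{equation}\label{eq:volume}
-\frac1{2P}\sum_{a=1,2}\partial_t^2\big|_{t=0}\log\cZ_m\big(\tau_{th_a^P}K^P\big)\to\cH_m(K,k)\qquad\text{as }P\to\infty\,.
\end{equation}
\end{lem}

\begin{proof}
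Let $n_P$ be the smallest integer with $L^{n_P}\ge P$. We apply \eqref{eq:stepZ} $n_P$ times. The resulting activity is supported on the three polymers in $[-1,1]$, no two of which are disjoint. By \eqref{eq:disc} and \eqref{eq:gauss}, its partition function is within $\frac12$ of $1$ for $|t|\le cN^{-n_P}$. Hence
\[
-\partial_t^2\big|_{t=0}\log\cZ_m\big(\tau_{th_a^P}K^P\big)=\sum_{n<n_P}\sum_YH_{n,Y}(K^P,h_a^P)+O(N^{2n_P})\,,
\]
and the error is $o(P)$. For each $n$, at most $CPL^{-n}$ polymers $Y$ contribute. By \eqref{eq:Hbound} and dominated convergence, it suffices to pass to the limit for fixed $n$.

For each of the two lengths, there are $2PL^{-n}+o(P)$ small polymers with $L^nY\subset I_P$, and only $o(P)$ others contribute. For the former we may replace $K^P$ by $K$ and, up to a uniformly small error, $h_a^P$ by $h_{k,a}$. A translation of time acts on the pair $(h_{k,1},h_{k,2})$ by a rotation. Therefore $\sum_aH_{n,Y}(K,h_{k,a})$ does not depend on the position of $Y$, and \eqref{eq:volume} follows.
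\end{proof}

\begin{lem}\label{lem:kubo}
If the flow is bounded, then $\mu(\omega)$ exists for all $\omega>0$, and for every $j\ge0$
\begin{equation}\label{eq:kubo}
\mu(\omega)=\frac1{1+M\omega}-\frac{2\pi\Delta}{(1+M\omega)^2}\,\frac{\cH_{m_j}(K_j,L^j\omega)}{L^j\omega}\,.
\end{equation}
\end{lem}

\begin{proof}
Let $\Phi_1$ and $\Phi_2$ be the real and imaginary part of $\int_{-T}^Te^{i\omega x}\dd\phi_1(x)$. They are Gaussian under $\E$, and they are centered under $\E_T$ because $U$ is even. By the Cameron--Martin formula and \eqref{eq:start},
\[
\E_T\Phi_a^2=\E\Phi_a^2+\partial_t^2\big|_{t=0}\log\cZ_M\big(\tau_{t(f_a,0)}K_0^T\big)\,,\qquad
(f_1+if_2)(x):=\int_{-T}^Te^{i\omega y}D'(x-y)\dd y\,.
\]
Here we dropped an additive constant in $f_a$, which is irrelevant since $\phi(0)$ is uniformly distributed. By \eqref{eq:D}, the function $D'$ is odd and
\[
D'(x)=\frac{2\Delta}M\int_0^\infty\frac{e^{-xs/M}}{1+s^2}\dd s\qquad\text{for }x>0\,.
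\]
Thus it is bounded and decreases to $0$ on $(0,\infty)$. It follows that $f_1+if_2$ is bounded in $W^{1,\infty}(\R)$ uniformly in $T$. For $|x|<T$, this function and its derivative differ from $-i\omega\hat C(\omega)e^{i\omega x}$ and its derivative by at most $C(1+\omega^{-1})D'(T-|x|)$. By \eqref{eq:R}, Lemma \ref{lem:volume} applies to $h_a^T:=(f_a,0)/(\omega\hat C(\omega))$. Using Fej\'er's theorem for the free term, we find
\[
\frac1{2T}\E_T(\Phi_1^2+\Phi_2^2)\to\omega^2\hat C(\omega)-\omega^2\hat C(\omega)^2\,\cH_M(K_0,\omega)\,.
\]
This is \eqref{eq:kubo} for $j=0$. Next, we apply \eqref{eq:step} $j$ times to the untranslated activities, evaluated at translated paths. This shows that $\cZ_M(\tau_{th}K_0^T)$ equals $\cZ_{m_j}(\tau_{th(L^j\cdot)}K_j^T)$, up to a factor which does not depend on $t$. Lemma \ref{lem:volume} with $h=h_{\omega,a}$ now gives $\cH_M(K_0,\omega)=L^{-j}\cH_{m_j}(K_j,L^j\omega)$.
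\end{proof}

\begin{lem}\label{lem:expansion}
Let $K=\lambda\su+R\in\cB_1$ be admissible, where $R=QK$, and let $0<k\le1$. Then
\begin{align*}
\cH_m(K,k)&=3\pi\lambda^2k^{1-2\eps}\big(1+O(|\eps|+m^2)\big)\\
&\quad+O\big(k^2(|\lambda|^2+\|R\|_1)+\|K\|_1\|R\|_1+\|K\|_1^3\big)\,.
\end{align*}
\end{lem}

\begin{proof}
Every activity in the ball of radius $r_n:=\frac\delta2N^{-n}$ in $\cA_1$ is $n$-admissible. On this ball, $H_{n,Y}(\cdot,h_{k,a})$ is holomorphic and bounded by $CN^{2n}$, and it vanishes at $0$. Hence its Taylor terms of degree $p=1,2$ are bounded by $CN^{(2+p)n}\|K\|_1^p$. The remainder after these terms is at most $CN^{5n}\|K\|_1^3$. If $\|K\|_1\le r_n/2$, this is Cauchy's estimate. Otherwise it follows from \eqref{eq:Hbound} and the bounds on the Taylor terms. Summing over $n$, we get
\[
\cH_m(K,k)=\cH^{(1)}(K)+\cH^{(2)}(K)+O(\|K\|_1^3)\,,
\]
where $\cH^{(1)}$ is linear, $\cH^{(2)}$ is quadratic, and both are bounded on $\cB_1$ uniformly in $k$. In particular, $\cH^{(2)}(K)=\lambda^2\cH^{(2)}(\su)+O(\|K\|_1\|R\|_1)$.

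For $J\in\cB_1$, let $J^P$ be the restriction of $J$ to the polymers in $[-P,P]$. For small $z$, the activity $zJ^P$ is $n_P$-admissible. We repeat the proof of Lemma \ref{lem:volume} for the coefficient of $z^p$, with $N^{4n}$ in place of $N^{2n}$. This shows that $\cH^{(p)}(J)$ is the limit of the coefficient of $z^p$ in the left hand side of \eqref{eq:volume}, taken with $K^P=zJ^P$ and $h_a^P=h_{k,a}$.

The coefficient of $z$ in $\log\cZ_m(z\tau_{th}J^P)$ is $\sum_{X\subset[-P,P]}\E\hat J_0(X,\phi^{(m)}+th)$. For $J=K$ we may replace $J$ by $R$, since $\hat\su_0=0$. By \eqref{eq:charge} we may subtract a constant from $h=h_{k,a}$ in each term, after which $\|h\|_{W^{1,\infty}(X)}\le k|X|$. By \eqref{eq:shift}, \eqref{eq:gauss} and Cauchy's estimate, the second derivative in $t$ of the term is at most $2k^2|X|^2(e/A_0)^{|X|}\|R\|_1$. Hence $|\cH^{(1)}(K)|\le Ck^2\|R\|_1$.

For $J=\su$, the coefficient of $z^2$ is
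\[
\frac12\sum_{B\cap B'=\emptyset}\ \sum_{g\in S}\int_B\int_{B'}e^{2\Delta\gamma-D_m(x-y)}\cos\big(t\,g\cdot(h(x)-h(y))\big)\dd y\dd x\,,
\]
where $B,B'$ are blocks in $[-P,P]$. We have $\sum_{g\in S}(g\cdot\theta)^2=3|\theta|^2$ and $\sum_a|h_{k,a}(x)-h_{k,a}(y)|^2=2-2\cos k(x-y)$. Therefore
\[
\cH^{(2)}(\su)=3\int_\R(1-\chi(r))\,e^{2\Delta\gamma-D_m(r)}(1-\cos kr)\dd r\,.
\]
By Lemma \ref{lem:decomp}, the exponential equals $|r|^{-2\Delta}(1+O(m^2))$ on the support of $1-\chi$. After this substitution, omitting $\chi$ causes an error $O(k^2)$. It remains to note that $\int_\R|r|^{-2\Delta}(1-\cos kr)\dd r=(\pi+O(\eps))k^{1-2\eps}$.
\end{proof}

\begin{lem}\label{lem:limit}
\begin{enumerate}
\item If the flow is bounded and $\lambda_j\to0$, then $\mu(\omega)\to1$ as $\omega\to0$.
\item If the flow is trapped, then $\mu(\omega)$ does not tend to $1$ as $\omega\to0$.
\item Fix $w\neq0$ and suppose that, for every $M\in[M_0/L,M_0]$, the flow with $v=w/M$ is trapped. Then $\mu(\omega)=\mu_*(\eps)+O(\omega^{|\eps|/2})$ whenever $Mv=w$. The number $\mu_*(\eps)$ depends only on $\eps$ and satisfies \eqref{eq:mustar}.
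\end{enumerate}
\end{lem}

\begin{proof}
Every $\omega\le1$ has the form $kL^{-j}$ with $k\in[1/L,1]$. If $\lambda_j\to0$, then $\|K_j\|_1\to0$ by \eqref{eq:R}, and Part 1 follows from Lemmas \ref{lem:kubo} and \ref{lem:expansion}.

Now let the flow be trapped. Since $\|K_j\|_2\le\delta/2$ for all $j$, the bound \eqref{eq:disc} holds for $K=K_j$ and $m=m_j$ also in the norm $\|\cdot\|_1$. The fixed point $K_*$ is admissible for $m=0$. Thus \eqref{eq:shift}, \eqref{eq:mass} and the Lipschitz bound show that, for $\|h\|_{W^{1,\infty}}\le1$ and $|t|\le\frac12N^{-n}$, the $n$-th iterates of $\tau_{th}K_j$ and of $\tau_{th}K_*$ differ in $\cA_0$ by at most $CN^n(\|K_j-K_*\|_1+m_j)$. The same bound holds for the associated numbers $e_Y$. By Cauchy's estimate and \eqref{eq:H},
\[
\sup_{0<k\le1}\big|\cH_{m_j}(K_j,k)-\cH_0(K_*,k)\big|\le C\big(\|K_j-K_*\|_1+m_j\big)\,.
\]
Together with Lemmas \ref{lem:fixed} and \ref{lem:kubo}, this gives for $0<k\le1$
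\begin{equation}\label{eq:subseq}
\mu(kL^{-j})=\fm(k)+O\big(k^{-1}L^{-j|\eps|/2}\big)\,,\qquad\fm(k):=1-2\pi\Delta\,\frac{\cH_0(K_*,k)}k\,.
\end{equation}
Since $K_*\in\cV$, Lemma \ref{lem:expansion} yields
\begin{equation}\label{eq:value}
\fm(|\eps|^{1/2})=1-6\pi^2\Big(\frac\eps2\Big)^2+O(|\eps|^{5/2})\,.
\end{equation}
This number lies in $(0,1)$ if $\eps_0$ is small, which proves Part 2.

For Part 3, let $k\in[1/L,1]$. By Remark \ref{rem:scaling}, the mobility at frequency $kL^{-j}$ for $M=M_0$ equals the mobility at frequency $L^{-j}$ for $M=kM_0$. Both flows converge to the same fixed point, so \eqref{eq:subseq} gives $\fm(k)=\fm(1)=:\mu_*(\eps)$. Hence \eqref{eq:subseq} shows that $\mu(\omega)=\mu_*(\eps)+O(\omega^{|\eps|/2})$. In particular, $\fm$ is constant on $(0,1]$, and \eqref{eq:value} gives \eqref{eq:mustar}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:honeycomb}}

Let $w_0:=M_0v_0/L$. By Remark \ref{rem:scaling}, we may keep $Mv\in(0,w_0]$ fixed and choose $M$ anywhere in $[M_0/L,M_0]$. Then \eqref{eq:range} holds and $\lambda_j>0$. Whenever $\lambda_j\ge|\eps|$, the relation \eqref{eq:drift} gives $\lambda_{j+1}\le e^{s_j}\lambda_j$. Since $\frac43e^{1/10}<2$, we obtain by induction
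\[
\lambda_j\le2\max\{\lambda_0,|\eps|\}\le\bar\lambda\qquad\text{for all }j\,.
\]
Thus the flow is bounded, and $\mu(\omega)$ exists by Lemma \ref{lem:kubo}.

\paragraph{Proof of Part 1.}
Let $\eps>0$ and let $j$ be so large that \eqref{eq:late} applies. As long as $|d_j|\ge C_2\eps^2$, the sequence $\lambda_j$ moves towards $\eps/2$ without crossing it. In particular it stays away from $0$, so that $|d_j|$ decreases geometrically. Hence $|d_j|<C_2\eps^2$ at some step, and by \eqref{eq:late} we have $|d_j|\le2C_2\eps^2$ from then on. The flow is therefore trapped for every choice of $M$, and Part 3 of Lemma \ref{lem:limit} applies.

\paragraph{Proof of Part 2.}
For $\eps\le0$ we have $d_j=\lambda_j+|\eps|/2$. By \eqref{eq:drift},
\[
\log\lambda_{j+1}\le\log\lambda_j-\ell\lambda_j+s_j\,.
\]
As $(s_j)$ is summable, $\lambda_j$ converges, and the limit can only be $0$. Part 1 of Lemma \ref{lem:limit} gives $\mu(\omega)\to1$.

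Let now $\eps=0$. Since $\lambda_j\ge(3/4)^j\lambda_0$, we have $2^{-j}=o(\lambda_j)$. Hence \eqref{eq:scalar} implies $1/\lambda_{j+1}-1/\lambda_j\to2\ell$, that is, $\lambda_j\sim1/(2\ell j)$, and \eqref{eq:R} implies $\|R_j\|_1=O(\lambda_j^2)$. For small $\omega$, choose $j$ such that $k=L^j\omega$ is comparable to $|\log\omega|^{-1/2}$. Then $\ell j\sim|\log\omega|$, and Lemmas \ref{lem:kubo} and \ref{lem:expansion} give
\[
1-\mu(\omega)=6\pi^2\lambda_j^2+O(\lambda_j^{5/2})\sim\frac{3\pi^2}{2(\log\omega)^2}\,.
\]
This completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:triangular}}

\paragraph{Proof of Part 1.}
Fix $M\in[M_0/L,M_0]$ and $\eps<0$, and let $v\in[-v_0,0)$. Then $\lambda_j<0$ and $d_j=|\eps|/2-|\lambda_j|$. We draw two conclusions from \eqref{eq:drift}. Once $|\lambda_j|<|\eps|/4$, the sequence $|\lambda_j|$ stays below $|\eps|/3$ and tends to $0$. Once $|\lambda_j|>|\eps|$, it stays above $2|\eps|/3$ for as long as Lemma \ref{lem:flow} applies.

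Let $E_-$ and $E_+$ be the sets of $v$ for which the first value of $|\lambda_j|$ outside $[|\eps|/4,|\eps|]$ lies below and above this interval, respectively. They are disjoint. Each $\lambda_j$ is continuous in $v$, so the two conclusions show that they are open in $[-v_0,0)$. Since $\lambda_0$ is comparable to $v$, the set $E_-$ contains all $v$ close to $0$, and $-v_0\in E_+$ if $\eps_0$ is small. Let $v_c(M)<0$ be the supremum of $[-v_0,0)\setminus E_-$. By openness it belongs to neither set.

For $v_c(M)<v<0$ the flow is bounded and tends to $0$, so that $\mu(\omega)\to1$. For $v=v_c(M)$ we have $|\eps|/4\le|\lambda_j|\le|\eps|$ for all $j$. In particular, $|v_c(M)|$ is comparable to $|\eps|$. If we had $|d_j|\ge C_2\eps^2$ for some large $j$, then $|d_j|$ would grow geometrically by \eqref{eq:late}, which is impossible. Hence the flow is trapped, and $\mu(\omega)$ does not tend to $1$ by Part 2 of Lemma \ref{lem:limit}.

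Thus $w_c:=M|v_c(M)|$ is the smallest $w>0$ for which $\mu(\omega)$ does not tend to $1$ at $Mv=-w$. By Remark \ref{rem:scaling}, it does not depend on $M$. Consequently, Part 3 of Lemma \ref{lem:limit} applies with $w=-w_c$.

\paragraph{Proof of Part 2.}
This follows from Part 1 and the next lemma, which is a form of the inequalities of Ginibre \cite{Ginibre} and of Fr\"ohlich and Park \cite{FP}. Its proof is recalled in the appendix.\qed

\begin{lem}\label{lem:ginibre}
For $U=U_0$ and $v\le0$, the quantity $\mu_T(\omega)$ is non-increasing in $|v|$.
\end{lem}

\appendix

\section{Proofs of auxiliary results}

\subsection{Proof of Lemma \ref{lem:decomp}}

Since $W$ is even in its second variable,
\[
\hat w_m(k)=\int_\R\frac{\hat W(k,s)}{1+m^2s^2}\frac{\dd s}{2\pi}\,.
\]
Hence $w_m$ and $w_0-w_m$ are positive definite, all derivatives of $w_m$ are bounded uniformly in $m$, and $\|w_0-w_m\|_{C^2}\le Cm^2$. Moreover, $w_0(0)=1$ and $|w_m|\le1/m$. This gives the existence of the processes, the smoothness of $\zeta_m$, $\xi_m$ and $\phi^{(m)}$, and the estimates in Part 2. The substitution $s=|x|/t$ gives \eqref{eq:D0} with $\gamma=\int_0^1(1-w_0(s))\dd s/s$.

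As $W$ is radial, Frullani's formula yields
\[
\log\Big(1+\frac{x^2}{M^2y^2}\Big)=2\int_0^\infty\big(W(0,My/t)-W(x/t,My/t)\big)\frac{\dd t}t\,.
\]
The bracket vanishes for $t<My$ and is bounded by $C\min\{1,|x|/t\}$. We may therefore insert this into \eqref{eq:D} and exchange the integrals. Splitting the $t$-integral, we obtain
\[
D=\Gamma^\uv(0)-\Gamma^\uv+D_M\,,\qquad D_m=\Gamma_m(0)-\Gamma_m+D_{m/L}(\cdot/L)\,.
\]
In particular, $\Gamma^\uv(0)-\Gamma^\uv(x)\le D(x)\le C|x|/M$, so that $\zeta^\uv$ has a continuous version. The two identities prove Part 1 for the increments. It also holds for the starting points, because a uniform point of $\TT$ remains uniform, and independent of the increments, after an independent translation.

For Part 3, the components of $\zeta_m'$ and of $(\phi^{(m)})'$ have the covariance $-2\Delta\int w''_{m/t}(x/t)\,t^{-3}\dd t$, where $t$ runs over $[1,L]$ and $[1,\infty)$, respectively. This function is bounded by $C$ in $L^1(\R)$ and in $L^\infty(\R)$, and the same follows for $\xi_m'$. Hence the eigenvalues $\sigma_n$ of the covariance operator of $\psi'$ on $L^2(X;\R^2)$ satisfy $\sigma_n\le C$ and $\sum\sigma_n\le C|X|$. For small $\kappa$, the expectation in \eqref{eq:gauss} equals
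\[
\prod_n(1-8\kappa\sigma_n)^{-1/2}\le\exp\Big(8\kappa\sum_n\sigma_n\Big)\le e^{|X|}\,,
\]
as claimed.\qed

\subsection{Proof of Lemma \ref{lem:ginibre}}

Let $\Phi$ be the real or the imaginary part of $\int_{-T}^Te^{i\omega x}\dd\phi_1(x)$. The derivative of $\E_T\Phi^2$ with respect to $|v|$ is the covariance of $\Phi^2$ and $\sum_{g\in S}\int_{-T}^T\cos(g\cdot\phi(x))\dd x$ under $\E_T$. Let $a$ and $b$ be independent paths, defined like the free path with $D/2$ in place of $D$. Modulo $\Lambda^*$, the paths $a+b$ and $a-b$ are independent free paths. Writing the covariance of $\Phi^2$ and $\cos(g\cdot\phi(x))$ with these two copies, we see that it is a positive multiple of
\[
-\E\Big[\Phi(a)\Phi(b)\sin(g\cdot a(x))\sin(g\cdot b(x))\exp\Big(2|v|\sum_{g'\in S}\int_{-T}^T\cos(g'\cdot a)\cos(g'\cdot b)\dd y\Big)\Big]\,.
\]
After expanding the exponential, the expectation becomes a sum of integrals of squares. Hence the covariance is non-positive.\qed

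\end{document}
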